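\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{leer}[thm]{}

\newcommand{\Cal}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\title{On the similarity of holomorphic matrices in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 32Q56, 32E10, 47A56, 15A21.}
\thanks{Keywords: holomorphic matrices, similarity, Stein spaces, Oka principle.}

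\begin{document}

\begin{abstract}
By theorems of Guralnick and Leiterer, locally similar holomorphic matrices on a one-dimensional Stein space are globally similar. We extend this to every dimension, with the optimal bound. If $A$ and $B$ are locally holomorphically similar $n\times n$ matrices on a Stein space of dimension $d$, then $B$ is globally a direct summand of $\min(\lfloor d/2\rfloor+1,n^2)$ copies of $A$, and this number cannot be lowered for any $n$ and $d$. Global similarity itself fails on every Stein space of dimension at least two, in particular on convex domains in $\C^2$. For $d\le3$ we classify the matrices locally similar to a given one by a single cohomology class. On normal Stein surfaces we show that local holomorphic and global continuous similarity together imply global holomorphic similarity. The last two dimension bounds are also sharp.
\end{abstract}

\maketitle

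\section{Introduction}

Let $X$ be a reduced complex space of finite dimension. A holomorphic $n\times n$ matrix on $X$ is a holomorphic map $X\to\Mat(n\times n,\C)$. We write $A\oplus B$ for the block diagonal matrix with blocks $A$ and $B$, and $A^{\oplus m}$ for the direct sum of $m$ copies of $A$.

\begin{defn}
Holomorphic $n\times n$ matrices $A$ and $B$ on $X$ are {\bf globally holomorphically similar} if $B=H^{-1}AH$ for some holomorphic $H:X\to\GL(n,\C)$. If such an $H$ exists near each point, they are {\bf locally holomorphically similar}. If $H$ is only required to be continuous or of class $\Cal C^\ell$, we speak of {\bf continuous} or {\bf $\Cal C^\ell$ similarity}.
\end{defn}

Our starting point is the following result.

\begin{thm}[Guralnick, Leiterer]\label{old}
On a one-dimensional Stein space, locally holomorphically similar matrices are globally holomorphically similar.
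\end{thm}

Guralnick \cite{Gu} proved it for noncompact Riemann surfaces, and Leiterer \cite[Theorem 1.3]{Le1} in general. Other proofs are in \cite{Le2} and \cite[Theorem 6.14.9]{Fc}. In higher dimensions, Leiterer \cite[Theorem 1.4]{Le1} obtains a global holomorphic similarity when a suitable global continuous one is given. Our main result assumes only local similarity.

\begin{thm}\label{main}
Let $X$ be a Stein space of dimension $d$, let $A$ and $B$ be locally holomorphically similar $n\times n$ matrices on $X$, and put
\[
m=\min\big(\lfloor d/2\rfloor+1,\;n^2\big).
\]
Then there is a holomorphic matrix $B'$ on $X$, of size $(m-1)n$, such that $B\oplus B'$ and $A^{\oplus m}$ are globally holomorphically similar.
\end{thm}

For $d=1$ we have $m=1$, the block $B'$ is absent, and we recover Theorem \ref{old}. The proof (Section \ref{secmain}) does not use that theorem.

The conclusion provides holomorphic $n\times n$ matrices $P_\mu,Q_\mu$ on $X$, $1\le\mu\le m$, with
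\begin{equation}\label{PQ}
AP_\mu=P_\mu B,\qquad Q_\mu A=BQ_\mu,\qquad \sum_{\mu=1}^mQ_\mu P_\mu=I.
\end{equation}
Let $\nu(A,B)$ be the least $m$ for which \eqref{PQ} can be solved. Thus $\nu(A,B)=1$ means global holomorphic similarity. Theorem \ref{main} is optimal even for this weaker conclusion.

\begin{thm}\label{sharp}
{\em (i)} For all $n\ge1$ and $d\ge0$ there are locally holomorphically similar $n\times n$ matrices $A,B$ on some normal Stein space of dimension $d$ with
\[
\nu(A,B)=\min\big(\lfloor d/2\rfloor+1,\;n^2\big).
\]

{\em (ii)} On every Stein space of dimension $d$ there are locally holomorphically similar matrices $A,B$ of size $2^{\lfloor d/2\rfloor}$ with $\nu(A,B)=\lfloor d/2\rfloor+1$.
\end{thm}

The examples behind (ii) also determine exactly where Theorem \ref{old} holds.

\begin{cor}\label{iff}
Let $X$ be a Stein space and $n\ge2$. If $\dim X\ge2$, then $X$ carries holomorphic $n\times n$ matrices which are locally holomorphically similar but not globally continuously similar. Hence local holomorphic similarity of $n\times n$ matrices on $X$ implies global holomorphic similarity if and only if $\dim X\le1$.
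\end{cor}

The arXiv versions of \cite{Le1} and \cite{Le2} announce that Theorem \ref{old} extends to convex domains in $\C^2$. The corollary disproves this. On the ball of radius $2$, a counterexample is the pair
\begin{equation}\label{pair}
D_0(z,w)=\begin{pmatrix}0&1+zw\\1&0\end{pmatrix},\qquad
D_1(z,w)=\begin{pmatrix}1&z\\w&-1\end{pmatrix}.
\end{equation}

We next describe the obstruction. Let $\Cl(A)$ be the set of global holomorphic similarity classes of matrices which are locally holomorphically similar to $A$. In Section \ref{secclass} we attach to $A$ a sheaf $\Cal K_A$ whose stalks are finitely generated free abelian groups, together with a homomorphism $\Cal K_A\to\Z$. Each $B$ as above has a class $c(A,B)\in H^2(X,\Cal K_A)$, an analogue of the first Chern class, and $c(A,A)=0$.

\begin{thm}\label{class}
Let $X$ be a Stein space.

{\em (i)} If $\dim X\le3$, then, for each holomorphic matrix $A$ on $X$, the map $B\mapsto c(A,B)$ is a bijection
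\[
\Cl(A)\longrightarrow\ke\big(H^2(X,\Cal K_A)\to H^2(X,\Z)\big).
\]

{\em (ii)} If $A$ has only simple eigenvalues on a dense subset of $X$, then this map is injective on $\Cl(A)$, whatever the dimension of $X$.

{\em (iii)} If $\dim X\ge4$, there is an $A$ for which the map is not injective.
\end{thm}

We do not give a complete system of invariants for arbitrary matrices in dimension four or more.

Finally, \cite[Theorem 8.2]{Le1} shows, with $4\times4$ matrices on a five-dimensional manifold, that local holomorphic and global continuous similarity together need not imply global holomorphic similarity. We find the dimension in which this begins.

\begin{thm}\label{cont}
{\em (i)} On a normal Stein space of dimension at most $2$, matrices which are locally holomorphically similar and globally continuously similar are globally holomorphically similar.

{\em (ii)} Let $\ell\ge0$ be an integer. On every Stein space of dimension at least $3$, and on some non-normal Stein surface, there are holomorphic $3\times3$ matrices which are locally holomorphically similar and globally $\Cal C^\ell$ similar, but not globally holomorphically similar.
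\end{thm}

The reduction of similarity to a topological problem, by the Oka principle of Forster and Ramspott \cite{FR1}, is taken from \cite{Le1}. What we add is the solution of that problem. It rests on the structure of the algebras commuting with $A$ and on the Artin vanishing theorem. The term $\lfloor d/2\rfloor+1$ is modelled on the estimates for the number of generators of a module in \cite{Fo} and \cite{FR2}; see \cite{Wa} for noncommutative Noetherian rings. Theorem \ref{class} is in the spirit of the correspondence of Latimer and MacDuffee \cite{LM} between classes of matrices and classes of ideals.

\section{Notations}

Complex spaces are reduced, finite-dimensional and second countable. Analytic subsets are closed. We denote by $I$ the unit matrix, by $\Phi^*$ the conjugate transpose of $\Phi$, and by $\adj\Phi$ its adjugate, so that $\Phi\adj\Phi=(\adj\Phi)\Phi=(\det\Phi)I$.

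For a sheaf of groups $\Cal F$, the set $H^1(X,\Cal F)$ consists of the \v Cech cocycles $\{f_{ij}\}$, modulo refinement and the equivalence $f_{ij}\sim h_if_{ij}h_j^{-1}$. Coverings will be refined without further notice.

A path-connected space is called {\em simple} if its fundamental group acts trivially on all its homotopy groups. Simply connected spaces and connected Lie groups are simple.

\section{Preparations concerning sheaves}

\begin{defn}
Let $A,B$ be holomorphic $n\times n$ matrices on $X$, and let $x\in X$. We denote by $\Int_{A,B}(x)$ the vector space of all values $P(x)$, where $P$ is a holomorphic matrix near $x$ with $AP=PB$ near $x$. Put
\[
R_A(x)=\Int_{A,A}(x),\qquad G_A(x)=R_A(x)\cap\GL(n,\C).
\]
Then $R_A(x)$ is a matrix algebra containing $I$, and $G_A(x)$ is its group of units. The algebra $R_{A^{\oplus m}}(x)$ consists of the $m\times m$ matrices over $R_A(x)$.

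Let $\Cal O^{G_A}$ and $\Cal C^{G_A}$ be the sheaves of holomorphic and of continuous maps $f$ with $f(x)\in G_A(x)$ for all $x$. In \cite{Le1} they are called $\Cal O^{\mathrm{GCom}\,A}$ and $\widehat{\Cal C}^{\mathrm{GCom}\,A}$.
\end{defn}

Suppose $B=H_i^{-1}AH_i$ on the sets $U_i$ of an open covering, with $H_i$ holomorphic. Then
\[
f_{ij}=H_iH_j^{-1}
\]
is an $\Cal O^{G_A}$-cocycle, which we call {\bf the cocycle of $B$ relative to $A$}. Moreover, $\Int_{A,B}(x)=R_A(x)H_i(x)$ for $x\in U_i$.

\begin{lem}\label{dict}
Passing to the cocycle identifies $\Cl(A)$ with the set of those classes in $H^1(X,\Cal O^{G_A})$ which become trivial in $H^1(X,\Cal O^{\GL(n,\C)})$.
\end{lem}

\begin{proof}
Let $H_i,f_{ij}$ belong to $B$, and let $H_i',f_{ij}'$ belong to $B'$. If $f_{ij}=h_if'_{ij}h_j^{-1}$, the matrices $H_i'^{-1}h_i^{-1}H_i$ glue to a global $H$ with $B=H^{-1}B'H$. Conversely, such an $H$ gives the equivalence $h_i=H_iH^{-1}H_i'^{-1}$. Finally, if an $\Cal O^{G_A}$-cocycle has the form $H_iH_j^{-1}$ with holomorphic $H_i:U_i\to\GL(n,\C)$, then the matrices $H_i^{-1}AH_i$ glue to a matrix with this cocycle.
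\end{proof}

We use two deep results. The first is the Oka principle for Oka pairs \cite[Satz 1]{FR1}. Its hypotheses are checked for our pair of sheaves in \cite[Section 4]{Le1}. For $A=0$ it is Grauert's theorem \cite{Gr}.

\begin{prop}\label{oka}
For a holomorphic matrix $A$ on a Stein space $X$, the map $H^1(X,\Cal O^{G_A})\to H^1(X,\Cal C^{G_A})$ is bijective.
\end{prop}

The second is a case of the Artin vanishing theorem for weakly constructible sheaves. See \cite[Corollary 6.1.2]{Sc}, or \cite[Proposition 2.2]{Be} with $K=\emptyset$.

\begin{prop}\label{artin}
Let $Y$ be a Stein space, $Y'\subseteq Y$ an analytic subset, $\Cal L$ a locally constant sheaf of abelian groups on $Y\setminus Y'$, and $j_!\Cal L$ its extension by zero to $Y$. Then $H^q(Y,j_!\Cal L)=0$ for $q>\dim Y$.
\end{prop}

The dimension of $R_A(x)$ may vary with $x$. The next two lemmas take the place of local triviality.

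\begin{lem}\label{michael}
Let $T$ be a metrizable space, $T_0\subseteq T$ a closed subset, and $\varphi:T\to X$ continuous. Each continuous matrix function $P$ on $T_0$ with $P(t)\in\Int_{A,B}(\varphi(t))$ extends to a continuous function on $T$ with the same property.
\end{lem}

\begin{proof}
By its definition, the family of linear subspaces $\Int_{A,B}(\varphi(t))$ is lower semicontinuous. Apply Michael's selection theorem \cite[Theorem $3.2''$ and Proposition 1.4]{Mi}.
\end{proof}

\begin{lem}\label{strata}
Each analytic subset $Y\subseteq X$ contains a nowhere dense analytic subset $Y'$ with the following property. Every point of $Y\setminus Y'$ has a neighborhood $V$ in $Y\setminus Y'$ over which the spaces $R_A(x)$ form a vector bundle with a continuous trivialization
\[
\theta_x:R_A(x)\longrightarrow\Sigma\times\C^N,\qquad
\Sigma=\prod_{\alpha=1}^r\Mat(n_\alpha\times n_\alpha,\C).
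\]
Here $\theta_x(I)=(1,0)$, and the first component of $\theta_x$ is an algebra homomorphism whose kernel is the radical of $R_A(x)$.
\end{lem}

\begin{proof}
The sheaf of holomorphic matrices commuting with $A$ is coherent. If $h_1,\dots,h_s$ generate it on an open set, their values span $R_A(x)$ at each point of this set. The radical of a complex matrix algebra is the null space of the form $\tr(ab)$. Hence the dimension of $R_A(x)$ and that of its quotient by the radical are locally the ranks of holomorphic matrices, the latter that of $(\tr h_ih_j)$.

Let $Y'$ consist of the singular points of $Y$ and of the points at which one of these two dimensions is less than its maximum on an irreducible component through the point. This set is analytic and nowhere dense in $Y$. Over $Y\setminus Y'$ the algebras and their radicals form vector bundles, and the quotients form a continuous family of semisimple algebras.

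Such a family is locally trivial. Indeed, the orbit of a semisimple multiplication under change of basis is open in the variety of associative multiplications \cite{Ga}, and the orbit map has local sections. It remains to choose locally a complement of the radical which contains $I$, and a frame of the radical.
\end{proof}

An element of $R_A(x)$ is invertible if and only if its image in $\Sigma$ is. So $\theta_x$ gives a homeomorphism
\begin{equation}\label{units}
G_A(x)\cong\C^N\times\prod_{\alpha=1}^r\GL(n_\alpha,\C).
\end{equation}
Taking $Y=\{x\}$, we see that this holds at every point, with $N$, $r$ and $n_\alpha$ depending on $x$.

\section{A section lemma and proof of Theorem \ref{main}}\label{secmain}

\begin{defn}
A continuous map $Z\to X$ from a topological space is called {\bf tame} if it has the following two properties.
\begin{itemize}
\item[(E)] Each continuous section over a closed subset of $X$ extends continuously to a neighborhood of that subset.
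\item[(T)] Each analytic subset $Y\subseteq X$ contains a nowhere dense analytic subset $Y'$ such that $Z$ is a locally trivial fiber bundle over $Y\setminus Y'$.
\end{itemize}
\end{defn}

\begin{lem}\label{section}
Let $X$ be a Stein space of dimension $d$, and let $Z\to X$ be tame. Suppose that all fibers $Z_x$ are non-empty, path-connected and simple, and that $\pi_q(Z_x)=0$ for $1\le q\le d-1$. Then there is a continuous section over $X$.
\end{lem}

\begin{proof}
We construct a section over each analytic subset $Y$, by induction on $\dim Y$, starting with the empty set. Take $Y'$ as in (T). By induction and (E), there is a section $s$ over an open neighborhood $U$ of $Y'$ in $Y$.

Triangulate the pair $(Y,Y')$; see \cite{Gi}. After subdivision, $Y'$ is a full subcomplex and each simplex meeting $Y'$ lies in $U$. Let $\tau:Y\to[0,1]$ be affine on each simplex, equal to $0$ at the vertices in $Y'$, and equal to $1$ at all other vertices. Then $\{\tau=0\}=Y'$ and $\{\tau\le1/2\}\subseteq U$. Put
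\[
W=\{\tau\ge1/2\},\qquad W_0=\{\tau=1/2\}.
\]
It is enough to extend $s|_{W_0}$ to $W$.

Now $(W,W_0)$ is a finite-dimensional CW pair, and $Z$ is a fiber bundle over $W$. The obstructions to the extension lie in the groups $H^{q+1}(W,W_0;\Cal L_q)$, $q\ge1$, where $\Cal L_q$ is the local system of the groups $\pi_q(Z_x)$ on $Y\setminus Y'$ \cite[Chapter VI]{Wh}.

The cells of $W\setminus W_0$ are the intersections of $\{\tau>1/2\}$ with the open simplices not contained in $Y'$, and they have the same incidences as these simplices. So the cellular cochain complex of $(W,W_0)$ with coefficients in $\Cal L_q$ is the simplicial cochain complex of $j_!\Cal L_q$. Hence
\[
H^{q+1}(W,W_0;\Cal L_q)=H^{q+1}(Y,j_!\Cal L_q).
\]
For $q\le d-1$ the coefficients are zero. For $q\ge d$ the group vanishes by Proposition \ref{artin}.
\end{proof}

\begin{leer}{\em Proof of Theorem \ref{main}.}
If $n=1$, then $A=B$. Let $n\ge2$, and let $f_{ij}=H_iH_j^{-1}$ be the cocycle of $B$ relative to $A$.

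A column $a=(a_1,\dots,a_m)^t$ over an algebra $R$ is called {\em unimodular} if $\sum b_\mu a_\mu=1$ for some $b_\mu\in R$. For $x\in U_i$ put
\[
Z_x=\big\{aH_i(x)\;\big|\;a\in R_A(x)^m\text{ unimodular}\big\}\subseteq\Int_{A,B}(x)^m.
\]
This does not depend on $i$. The sets $Z_x$ form a subspace $Z$ of $X\times\Omega$, where $\Omega$ is the space of injective $mn\times n$ matrices. We shall use that the space of injective $mk\times k$ matrices retracts onto a complex Stiefel manifold and is therefore $2(m-1)k$-connected.

\smallskip
{\em Step 1: $Z$ has a continuous section $P$, and if $m\ge2$, the map $P:X\to\Omega$ is null-homotopic.}

First suppose that $m=\lfloor d/2\rfloor+1$. By Lemma \ref{michael}, a section of $Z$ over a closed set extends to a continuous map $P$ on $X$ with $P(x)\in\Int_{A,B}(x)^m$. If $a=PH_i^{-1}$ has a left inverse over $R_A(x_0)$ at $x_0$, extend it to a row $b$ of holomorphic matrices commuting with $A$. Then $b(x)a(x)$ is invertible near $x_0$, so $a(x)$ is unimodular there. This proves (E).

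A column is unimodular if and only if it is so modulo the radical. By Lemma \ref{strata}, property (T) holds, and $Z_x$ is the product of a vector space with spaces of injective $mn_\alpha\times n_\alpha$ matrices. Thus $Z_x$ is $2(m-1)$-connected, and $2(m-1)\ge d-1$. It is also simple, being simply connected for $m\ge2$ and homeomorphic to $G_A(x)$ for $m=1$. Lemma \ref{section} gives a section $P$.

If $m\ge2$, then $d\ge2$ and $2(m-1)n\ge4\lfloor d/2\rfloor\ge d$, so $\Omega$ is $d$-connected. The obstructions to a null-homotopy of $P$ lie in $H^q(X,\pi_q(\Omega))$. They vanish for $q\le d$ by connectivity, and for $q>d$ by Proposition \ref{artin}.

Now suppose that $m=n^2$. Multiply local generators of the coherent sheaf of solutions of $AP=PB$ by cut-off functions. This gives continuous matrices $h_\beta$ on $X$, with a locally finite family of supports, whose values at each $x$ span $\Int_{A,B}(x)$. Define
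\[
\Lambda_x(E)=\sum_\beta\tr\big(Eh_\beta(x)^*\big)h_\beta(x),\qquad E\in\Mat(n\times n,\C).
\]
This operator depends continuously on $x$. It is positive semidefinite for the scalar product $\tr(EF^*)$, and its image is $\Int_{A,B}(x)$. Let $E_1,\dots,E_m$ be a basis of $\Mat(n\times n,\C)$, and let $P^{(t)}(x)$ be the column with entries
\[
(1-t)\Lambda_x(E_\mu)+tE_\mu,\qquad 0\le t\le1.
\]
The entries of $P=P^{(0)}$ span $\Int_{A,B}(x)$. So the entries of $PH_i^{-1}$ span $R_A(x)$, and $P(x)\in Z_x$. For $t>0$ the entries span all matrices, because $(1-t)\Lambda_x+t$ is positive definite. Hence $P^{(t)}$ is a homotopy in $\Omega$ from $P$ to a constant. This completes Step 1.

Put $a_i=PH_i^{-1}$, so that $a_j=a_if_{ij}$. If $m=1$, this says that $f$ is trivial as a $\Cal C^{G_A}$-cocycle, and we conclude by Proposition \ref{oka} and Lemma \ref{dict}. Let $m\ge2$.

\smallskip
{\em Step 2: a continuous complement.}
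A unimodular column over $R_A(x)$ is the first column of an invertible $m\times m$ matrix over $R_A(x)$. This is linear algebra modulo the radical, and invertibility can be tested there. Extending the other columns to a neighborhood and refining the covering, we obtain sections
\[
M_i=(a_i,b_i)\in\Cal C^{G_{A^{\oplus m}}}(U_i),
\]
where $b_i$ consists of the last $m-1$ block columns.

Let $q_i$ be the first block row of $M_i^{-1}$, let $\{\chi_i\}$ be a subordinate partition of unity, and put $Q=\sum\chi_iH_i^{-1}q_i$. Then $QP=I$, and the blocks of $H_iQ$ take their values in $R_A(x)$. Replace $b_i$ by
\[
b_i-PQb_i=b_i-a_i(H_iQb_i).
\]
This is a column operation over $R_A(x)$, so $M_i$ remains a section of the same sheaf. The columns of $b_i$ now form a frame of the vector bundle $\ke Q$. Consequently
\begin{equation}\label{split}
M_i^{-1}M_j=f_{ij}\oplus g_{ij},
\end{equation}
where $g$ is a $\Cal C^{G_{A^{\oplus(m-1)}}}$-cocycle which defines $\ke Q$. This bundle is isomorphic to the cokernel of $P$, so it is topologically trivial by Step 1.

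\smallskip
{\em Step 3: a holomorphic complement.}
By Proposition \ref{oka}, $g$ is equivalent to an $\Cal O^{G_{A^{\oplus(m-1)}}}$-cocycle $g'$. The vector bundle defined by $g'$ is topologically trivial, hence holomorphically trivial. By Lemma \ref{dict}, $g'$ is the cocycle of a holomorphic matrix $B'$ relative to $A^{\oplus(m-1)}$.

Then $f\oplus g'$ is the cocycle of $B\oplus B'$ relative to $A^{\oplus m}$. By \eqref{split}, it is trivial as a $\Cal C^{G_{A^{\oplus m}}}$-cocycle. Proposition \ref{oka} and Lemma \ref{dict} show that $B\oplus B'$ and $A^{\oplus m}$ are globally holomorphically similar. \qed
\end{leer}

\section{The obstruction class and proof of Theorem \ref{class} (i), (ii)}\label{secclass}

\begin{leer}{\bf The covering groups.}\label{cover}
Fix $A$, and let $G\subseteq X\times\GL(n,\C)$ be the space of pairs $(x,g)$ with $g\in G_A(x)$. By \eqref{units}, $G_A(x)$ is connected. Let $\widetilde G(x)$ be its universal covering group, formed from the paths starting at $I$, and let $\widetilde G$ be the disjoint union of these groups.

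Let $T$ be metrizable and $\varphi:T\to X$ continuous. By a {\em family of paths} we mean a continuous $\gamma:T\times[0,1]\to\GL(n,\C)$ with $\gamma(t,0)=I$ and $\gamma(t,s)\in G_A(\varphi(t))$. It defines a map $[\gamma]:T\to\widetilde G$. We need two facts.
\begin{itemize}
\item[(a)] Each element of $\widetilde G$ over a point $p\in G$ is a value of $[\gamma]$ for some family parametrized by an open neighborhood $T$ of $p$ in $G$, with $\gamma((x,g),1)=g$.
\item[(b)] If two families over the same $\varphi$ have the same end points and $[\gamma](t_0)=[\gamma'](t_0)$, then $[\gamma]=[\gamma']$ near $t_0$.
\end{itemize}
Both follow from Lemma \ref{michael}. For (a), extend from the union of $G\times\{0,1\}$ and $\{p\}\times[0,1]$. For (b), extend from the union of $T\times\partial[0,1]^2$ and $\{t_0\}\times[0,1]^2$. By compactness, the extension is invertible for all parameters near $p$ or $t_0$.

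The sets $[\gamma](T)$ in (a) therefore form a basis of a topology on $\widetilde G$, which need not be Hausdorff. For this topology $\widetilde G\to G$ is a local homeomorphism, and every family of paths gives a continuous map $[\gamma]$. It follows that the group operations are continuous. It also follows that, over a set $V$ as in Lemma \ref{strata}, $\widetilde G$ is the product of $V$ with the universal covering of the fiber.
\end{leer}

\begin{defn}
Let $\widetilde{\Cal C}$ be the sheaf of continuous sections of $\widetilde G\to X$, and let $\Cal K_A$ be the kernel of $\widetilde{\Cal C}\to\Cal C^{G_A}$. Its stalk at $x$ is $\pi_1(G_A(x))\cong\Z^r$, with $r$ as in \eqref{units}. The winding number of the determinant defines a homomorphism $\Cal K_A\to\Z$. The sequence
\[
1\longrightarrow\Cal K_A\longrightarrow\widetilde{\Cal C}\longrightarrow\Cal C^{G_A}\longrightarrow1
\]
is exact and central, so it has a connecting map
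\[
c:H^1(X,\Cal C^{G_A})\longrightarrow H^2(X,\Cal K_A).
\]
Explicitly, lift $f_{ij}$ to $\widetilde f_{ij}$ and write $\widetilde f_{ij}\widetilde f_{jk}=\kappa_{ijk}\widetilde f_{ik}$; then $c(f)$ is the class of $\kappa$. If $f$ is the cocycle of $B$ relative to $A$, we put $c(A,B)=c(f)$.
\end{defn}

\begin{prop}\label{bij}
Let $X$ be Stein. If $\dim X\le3$, or if all algebras $R_A(x)$ are commutative, then $c$ is bijective.
\end{prop}

\begin{proof}
By \eqref{units}, $\widetilde G(x)$ is homotopy equivalent to $\prod_\alpha\mathrm{SU}(n_\alpha)$. So it is always $2$-connected, and it is contractible if $R_A(x)$ is commutative. In both cases it satisfies the hypothesis of Lemma \ref{section} on the fibers.

We use twisted principal bundles, as in \cite{Gd}. Fix a $\Cal K_A$-valued $2$-cocycle $\kappa$ on a covering $\{U_i\}$. A {\em $\kappa$-bundle} on an open set $W$ consists of $\widetilde{\Cal C}$-torsors $\Cal T_i$ on $U_i\cap W$ and isomorphisms $\varphi_{ij}:\Cal T_j\to\Cal T_i$ on the overlaps, with
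\[
\varphi_{ij}\varphi_{jk}=\kappa_{ijk}\varphi_{ik}.
\]
An isomorphism of $\kappa$-bundles is a family of isomorphisms $\Cal T_i\to\Cal T_i'$ compatible with the $\varphi_{ij}$. Like torsors, $\kappa$-bundles can be glued along isomorphisms. They exist on each $U_l$: take trivial torsors and $\varphi_{ij}=\kappa_{ijl}$.

\smallskip
{\em Claim: any two $\kappa$-bundles on a Stein open set $W$ are isomorphic.}

On the overlaps, identify the sheaves $\mathrm{Isom}(\Cal T_i,\Cal T_i')$ by $\psi\mapsto\varphi'_{ij}\psi\varphi_{ij}^{-1}$. Since $\kappa$ is central, these identifications satisfy the cocycle condition. Trivializing the torsors locally, we see that the glued sheaf is the sheaf of sections of a space $\widetilde Z\to W$. This space is obtained by gluing pieces of $\widetilde G$ with maps $a\mapsto uav$, where $u,v$ are local sections of $\widetilde G$. Gluing pieces of $G$ in the same way gives a space $Z$ and a local homeomorphism $\widetilde Z\to Z$.

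Property (T) for $\widetilde Z$ follows from Lemma \ref{strata} and \ref{cover}. For (E), take a section of $\widetilde Z$ over a closed set, and first extend its image in $Z$. The gluing maps of $Z$ are linear on $R_A(x)$. So the local extensions from Lemma \ref{michael} can be combined by a partition of unity, and the result is invertible near the closed set. The lifts of this extension to $\widetilde Z$ are the sections of a sheaf on a paracompact space. They therefore extend from closed sets to neighborhoods \cite[Th\'eor\`eme II.3.3.1]{Go}. Thus $\widetilde Z$ is tame, and Lemma \ref{section} proves the claim.

\smallskip
{\em Injectivity.} Let $c(f)=c(f')$. After refinement, we can choose lifts $\widetilde f,\widetilde f'$ with the same $\kappa$. They define two $\kappa$-bundles on $X$ with trivial torsors. An isomorphism between them projects to an equivalence of $f$ and $f'$.

\smallskip
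{\em Surjectivity.} Let $\kappa$ be given. We use Cartan's method of gluing over boxes. Choose a proper injective holomorphic map $\Phi:X\to\C^N$ \cite{Na}. A {\em box} is a product of bounded open intervals in $\R^{2N}=\C^N$; its preimage under $\Phi$ is Stein. Call a box {\em good} if its preimage carries a $\kappa$-bundle.

Since $\Phi$ is a homeomorphism onto a closed set, each point of $\C^N$ lies in a good box. Boxes contained in good boxes are good. If a box is the union of two good boxes, then it is good: apply the claim to the preimage of their intersection, and glue. Now cover a given box by a sufficiently fine grid of overlapping boxes, and join these in one coordinate direction after another. This shows that every box is good.

Exhaust $\C^N$ by an increasing sequence of boxes, and choose a $\kappa$-bundle over each. By the claim, each is isomorphic to the restriction of the next, so they glue to a $\kappa$-bundle on $X$. Choose sections $t_i$ of its torsors on a refinement of the covering, and write $\varphi_{ij}(t_j)=t_i\widetilde f_{ij}$. Then $\widetilde f_{ij}\widetilde f_{jk}=\kappa_{ijk}\widetilde f_{ik}$. So $\widetilde f$ projects to a $\Cal C^{G_A}$-cocycle $f$ for which $c(f)$ is the class of $\kappa$.
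\end{proof}

\begin{leer}{\em Proof of Theorem \ref{class} {\em (i)} and {\em (ii)}.}
Let $\dim X\le3$. By Propositions \ref{oka} and \ref{bij}, $c$ identifies $H^1(X,\Cal O^{G_A})$ with $H^2(X,\Cal K_A)$. For the zero matrix, it identifies $H^1(X,\Cal O^{\GL(n,\C)})$ with $H^2(X,\Z)$. These identifications are compatible with the inclusions $G_A(x)\subseteq\GL(n,\C)$, which induce $\Cal K_A\to\Z$. Lemma \ref{dict} now gives (i).

In case (ii), any two holomorphic matrices commuting with $A$ commute with each other on a dense set, hence everywhere. So each $R_A(x)$ is commutative, and the same three results give injectivity. \qed
\end{leer}

\begin{leer}{\bf Example.}
Suppose each $A(x)$ has a cyclic vector, and let $\pi:Y\to X$ be the projection of
\[
Y=\big\{(x,\lambda)\;\big|\;\det(\lambda I-A(x))=0\big\}.
\]
Then $R_A(x)=\C[A(x)]$. A loop in $G_A(x)$ acts on each eigenline of $A(x)$ by a loop in $\C^*$, and the winding numbers of these loops identify $\Cal K_A$ with $\pi_*\Z$. As $\pi$ is finite, $H^2(X,\Cal K_A)=H^2(Y,\Z)$. For the matrix $D_0$ of \eqref{pair} on $\C^2$, the surface $Y$ is the quadric $\lambda^2=1+zw$, which retracts onto a $2$-sphere. Hence $\Cl(D_0)\cong\Z$.
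\end{leer}

\section{Proof of Theorem \ref{cont} (i)}

Let $C:X\to\GL(n,\C)$ be continuous with $AC=CB$. The map $\Theta\mapsto A\Theta-\Theta B$ is an endomorphism of a free sheaf, and its image is torsion-free and coherent. Since $X$ is normal, this image is locally free outside an analytic set $\Delta$ of codimension at least $2$ \cite{GR}. Since $\dim X\le2$, the set $\Delta$ is discrete.

On $X\setminus\Delta$ the kernel is locally a direct summand, so the spaces $\Int_{A,B}(x)$ form a vector bundle there. On the dense open set where $\Theta\mapsto A(x)\Theta-\Theta B(x)$ has locally constant rank, $\Int_{A,B}(x)$ is the whole kernel of this linear map. By continuity, every continuous solution of $AC=CB$ satisfies
\begin{equation}\label{value}
C(x)\in\Int_{A,B}(x)
\end{equation}
for all $x\in X\setminus\Delta$.

Let $\xi\in\Delta$. Near $\xi$, choose an invertible holomorphic $H$ with $AH=HB$. Then $CH^{-1}$ commutes with $A$. Choose a holomorphic branch of the logarithm near the finite spectrum of $C(\xi)H(\xi)^{-1}$. By functional calculus, $CH^{-1}=e^u$ on a neighborhood $U$ of $\xi$, where $u$ is continuous and commutes with $A$. Replace $C$ on $U$ by $e^{\chi u}H$, where $\chi$ is a continuous function equal to $0$ near $\xi$ and to $1$ outside a compact subset of $U$.

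Do this for all $\xi\in\Delta$, using a locally finite family of disjoint neighborhoods. The new $C$ is a continuous invertible solution of $AC=CB$ which is holomorphic near $\Delta$. So \eqref{value} holds on all of $X$.

Let $f_{ij}=H_iH_j^{-1}$ be the cocycle of $B$. By \eqref{value}, the maps $H_iC^{-1}$ are sections of $\Cal C^{G_A}$, and they trivialize $f$. Proposition \ref{oka} and Lemma \ref{dict} complete the proof. \qed

\section{Proof of Theorem \ref{sharp} (i)}

Put $k=\min(\lfloor d/2\rfloor,n^2-1)$. If $k=0$, take $A=B$ on $\C^d$. Let $k\ge1$. We construct an example of dimension $2k$ with $\nu(A,B)\ge k+1$. By Theorem \ref{main}, its product with $\C^{d-2k}$ is then as required.

Number the positions of an $n\times n$ matrix row by row. Let $V$ be the space of matrices $T$ which vanish outside the first $k+1$ positions, and let $V'$ be the space of their transposes. For each such position $e$, let $t_e$ be the entry of $T\in V$ at $e$, and let $s_e$ be the entry of $S\in V'$ at the transposed position. Put
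\[
F(T,S)=\det(I-ST)=\det(I-TS)=\det\begin{pmatrix}I&T\\S&I\end{pmatrix},
\]
and let $\widetilde X$ be the hypersurface $\{F=0\}$ in $V\times V'$.

\begin{lem}\label{normal}
The set $\{F=dF=0\}$ has codimension at least $2$ in $\widetilde X$, and $\widetilde X$ is normal.
\end{lem}

\begin{proof}
The polynomial $F$ has degree one in each variable. So, if $F=F_1F_2$, no variable occurs in both factors. Let $e\ne e'$ lie in a common row or column. Setting all other variables equal to zero turns $F$ into the irreducible polynomial $1-s_et_e-s_{e'}t_{e'}$. Hence these four variables occur in the same factor. Any two of our positions are joined by a chain of such pairs. So one factor is constant, and $F$ is irreducible.

The rest is a special case of a theorem of Bath, Musta\c t\u a and Walther \cite{BMW}; here is a direct argument. Suppose $\{F=dF=0\}$ has an irreducible component $Y$ of codimension $2$ in $V\times V'$. For any variable $y$, write $F=F'+yF''$ with $F',F''$ independent of $y$. These polynomials are coprime and vanish on $Y$. So $Y$ is a component of $\{F'=F''=0\}$, and it is invariant under translations in $y$. This cannot hold for all variables $y$. Finally, a hypersurface which is regular in codimension one is normal.
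\end{proof}

The entries of $ST$ and $TS$ are linear functions of the products $t_es_{e'}$. Let $X$ be the image of $\widetilde X$ under $(T,S)\mapsto(t_es_{e'})_{e,e'}$. It is the zero set of $F$ in the variety of $(k+1)\times(k+1)$ matrices of rank at most one, and it does not contain $0$. The map $\widetilde X\to X$ is a principal $\C^*$-bundle for the action $(T,S)\mapsto(\zeta T,\zeta^{-1}S)$. Thus $X$ is a normal Stein space of dimension $2k$.

Define holomorphic matrices on $X$ by
\[
A=\adj(I-ST),\qquad B=\adj(I-TS).
\]
On $\widetilde X$ we have
\begin{equation}\label{rel}
AS=SB,\quad TA=BT,\quad STA=AST=A,\quad TSB=BTS=B.
\end{equation}
The first two identities hold on $V\times V'$, since they are clear where $F\ne0$. The others follow from $F=0$.

\begin{lem}
$A$ and $B$ are locally holomorphically similar on $X$.
\end{lem}

\begin{proof}
Near $x_0\in X$, choose a holomorphic section $(T,S)$ of $\widetilde X\to X$. Take a small disc around $1$ whose closure contains neither $0$ nor any other eigenvalue of $ST$ or $TS$ at $x_0$. Near $x_0$, let $\Pi$ and $\Pi'$ be the Riesz projections of $ST$ and $TS$ for this disc.

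Then $\Pi S=S\Pi'$ and $T\Pi=\Pi'T$. Since $ST$ is invertible on $\im\Pi$ and $TS$ is invertible on $\im\Pi'$, the matrix $S$ maps $\im\Pi'$ isomorphically onto $\im\Pi$. Since $I-ST$ is invertible on $\ke\Pi$, it follows from \eqref{rel} that $A=A\Pi=\Pi A$. Likewise $B=B\Pi'=\Pi'B$.

Let $N$ be a constant matrix which maps $\ke\Pi'(x_0)$ onto $\ke\Pi(x_0)$. Then
\[
H=S\Pi'+(I-\Pi)N(I-\Pi')
\]
is invertible near $x_0$, and $AH=SB=HB$.
\end{proof}

\begin{lem}
$\nu(A,B)\ge k+1$.
\end{lem}

\begin{proof}
Let $P_\mu,Q_\mu$, $1\le\mu\le m$, solve \eqref{PQ} on $X$, and pull them back to $\widetilde X$. Where $dF\ne0$, Jacobi's formula shows that $A\ne0$ and $B\ne0$. Being adjugates of singular matrices, both have rank one there.

At such points, $P_\mu B=AP_\mu$ vanishes on $\ke B$ and has its image in $\im A$. The matrices with these two properties form a line. This line contains $SB=AS$, which is nonzero because $TSB=B$. The same reasoning applies to $Q_\mu A$ and $TA$. Hence
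\[
P_\mu B=\phi_\mu SB,\qquad Q_\mu A=\psi_\mu TA
\]
with holomorphic functions $\phi_\mu,\psi_\mu$. By Lemma \ref{normal}, these functions extend holomorphically to $\widetilde X$. By \eqref{rel},
\[
Q_\mu P_\mu B=\phi_\mu Q_\mu AS=\phi_\mu\psi_\mu TAS=\phi_\mu\psi_\mu B.
\]
Summing over $\mu$ gives $\sum\phi_\mu\psi_\mu=1$. So $\phi=(\phi_1,\dots,\phi_m)$ has no zero on $\widetilde X$. Since $P_\mu$ and $B$ come from $X$, we also have $\phi(-T,-S)=-\phi(T,S)$.

If $T\in V$ has operator norm $1$, then $1$ is an eigenvalue of $T^*T$, so $(T,T^*)\in\widetilde X$. Thus $T\mapsto\phi(T,T^*)$ is an odd continuous map from a sphere of dimension $2k+1$ to $\R^{2m}\setminus\{0\}$. By the Borsuk--Ulam theorem, $2m\ge2k+2$.
\end{proof}

This proves Theorem \ref{sharp} (i). \qed

\section{Counterexamples on arbitrary Stein spaces}

The remaining examples are polynomial matrices on $\C^N$ whose failure to be similar is already visible on a ball. The following lemma moves them to any Stein space of sufficient dimension.

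\begin{lem}\label{move}
Let $X$ be a Stein space with $\dim X\ge N$, and let $\mathbb B\subset\C^N$ be a ball centered at $0$. There are holomorphic maps $\Phi:X\to\C^N$ and $\sigma:\mathbb B\to X$ with $\Phi\circ\sigma=\mathrm{id}$.
\end{lem}

\begin{proof}
Take a smooth point of dimension at least $N$, and $N$ global holomorphic functions which vanish there and have independent differentials. They define a map with a holomorphic right inverse on a small ball. Multiply this map by a large constant.
\end{proof}

Similarities on $\C^N$, local or global, pull back to $X$ under $\Phi$. Conversely, a similarity or a solution of \eqref{PQ} for the pulled-back matrices gives one on $\mathbb B$ by composition with $\sigma$. So it suffices to work on $\C^N$ and on large balls.

\begin{leer}{\bf The basic pair.}
Consider the matrices \eqref{pair}. Both have square $(1+zw)I$, and neither is scalar at any point. If $v$ is a cyclic vector of $D_1$ at a point, then $H=(v,D_1v)$ is invertible near this point, and $D_1H=HD_0$. So $D_0$ and $D_1$ are locally holomorphically similar.

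Let $\mathbb S=\{(z,\lambda)\in\C\times\R\mid|z|^2+\lambda^2=1\}$. The spaces
\[
\ke\big(D_\varepsilon(z,-\overline z)-\lambda I\big),\qquad\varepsilon=0,1,
\]
form two line bundles over $\mathbb S$. The first is trivial, with frame $(\lambda,1)^t$. The second, which we call $L$, has the frames $(1+\lambda,-\overline z)^t$ for $\lambda\ne-1$ and $(-z,1-\lambda)^t$ for $\lambda\ne1$. On the equator, the second frame is $-z$ times the first. Hence $c_1(L)$ generates $H^2(\mathbb S,\Z)$.
\end{leer}

\begin{leer}{\em Proof of Corollary \ref{iff}.}
A continuous similarity of $D_0$ and $D_1$ over the disc $\{w=-\overline z,\ |z|\le1\}$ would identify the two line bundles, which is impossible. For $n>2$, add the block $2I_{n-2}$ to both matrices. This does not change the line bundles, since $|\lambda|\le1$. Now apply Lemma \ref{move}. The case $\dim X\le1$ is contained in Theorem \ref{main}. \qed
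\end{leer}

\begin{leer}{\bf Kronecker sums.}\label{kron}
Let $k\ge1$, and use coordinates $(z_j,w_j)$, $1\le j\le k$, on $\C^{2k}$. For $\varepsilon\in\{0,1\}^k$, let $D_\varepsilon^{(j)}$ be the matrix $D_{\varepsilon_j}(z_j,w_j)$ acting on the $j$-th factor of $(\C^2)^{\otimes k}$, and put
\[
M_\varepsilon=D_\varepsilon^{(1)}+\dots+D_\varepsilon^{(k)}.
\]
Tensor products of local similarities show that all $M_\varepsilon$ are locally holomorphically similar.

On a dense open set, the $2^k$ numbers $\pm\sqrt{1+z_1w_1}\pm\dots\pm\sqrt{1+z_kw_k}$ are distinct. At each point of this set, $D^{(j)}_\varepsilon$ is a polynomial in $M_\varepsilon$ whose coefficients do not depend on $\varepsilon$. Hence a continuous solution of $M_\varepsilon P=PM_{\varepsilon'}$ on a ball satisfies $D^{(j)}_\varepsilon P=PD^{(j)}_{\varepsilon'}$ for all $j$. Therefore it maps joint eigenspaces to joint eigenspaces.

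Over $\mathbb S^k$, with $w_j=-\overline z_j$, the joint eigenspaces of the $D_\varepsilon^{(j)}$ for the eigenvalues $\lambda_j$ form a line bundle
\[
L_\varepsilon\cong\bigotimes_{j:\,\varepsilon_j=1}L_j,
\]
where $L_j$ is the pull-back of $L$ from the $j$-th factor. So, on a large ball, each such $P$ induces a homomorphism $L_{\varepsilon'}\to L_\varepsilon$.
\end{leer}

\begin{leer}{\em Proof of Theorem \ref{sharp} {\em (ii)}.}
Put $k=\lfloor d/2\rfloor$; the case $k=0$ is trivial. Take $A=M_{(1,\dots,1)}$ and $B=M_{(0,\dots,0)}$, and let $E=L_1\otimes\dots\otimes L_k$. If \eqref{PQ} holds on a large ball, the $P_\mu$ have no common kernel. By \ref{kron}, they give a nowhere vanishing section of $E^{\oplus m}$. So the Euler class $c_1(E)^m$ of this bundle is zero. But
\[
c_1(E)^k=k!\,c_1(L_1)\cdots c_1(L_k)\ne0,
\]
and therefore $m\ge k+1$. Lemma \ref{move} and Theorem \ref{main} complete the proof. \qed
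\end{leer}

\begin{leer}{\em Proof of Theorem \ref{class} {\em (iii)}.}
Let $k=2$, and put
\[
A=M_{00}\oplus M_{00},\qquad B=M_{11}\oplus M_{00},\qquad B'=M_{10}\oplus M_{01}.
\]
By \ref{kron}, a similarity of $B$ and $B'$ on a large ball would give an isomorphism $(L_1\otimes L_2)\oplus\C\cong L_1\oplus L_2$. This is impossible, because $c_2$ vanishes for the first bundle and not for the second.

Tensoring the cocycle of $D_1$ relative to $D_0$ with $I$, on either side, gives cocycles $g'$ and $g''$ of $M_{10}$ and $M_{01}$ relative to $M_{00}$. Their product $g'g''$ is the cocycle of $M_{11}$. So $B$ and $B'$ have the cocycles $g'g''\oplus I$ and $g'\oplus g''$ relative to $A$.

The groups $G_{M_{00}}(x)$ are commutative, so $c(g'g'')=c(g')+c(g'')$. The embeddings $a\mapsto a\oplus I$ and $a\mapsto I\oplus a$ are conjugate in the connected group $G_A(x)$. They therefore induce the same homomorphism $\iota:\Cal K_{M_{00}}\to\Cal K_A$, and
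\[
c(A,B)=\iota\big(c(g')+c(g'')\big)=c(A,B').
\]
Finally, take $\Phi$ from Lemma \ref{move}. The inclusions $G_A(\Phi(x))\subseteq G_{A\circ\Phi}(x)$ induce a homomorphism $H^2(\C^4,\Cal K_A)\to H^2(X,\Cal K_{A\circ\Phi})$ which carries these classes to those of the pulled-back matrices. So the equality persists on $X$. \qed
\end{leer}

\begin{leer}{\em Proof of Theorem \ref{cont} {\em (ii)}.}
On $\C^3$, with coordinates $z,u,v$, put $w=uv-1$ and
\begin{gather*}
f=z^{\ell+3},\qquad g=w^{\ell+3},\qquad h=z^{\ell+2}w^{\ell+2},\\
p=\frac{\overline z\,w^{\ell+2}}{|z|^2+|w|^2},\qquad q=\frac{\overline w\,z^{\ell+2}}{|z|^2+|w|^2}.
\end{gather*}
The functions $p,q$, extended by zero to $\{z=w=0\}$, are of class $\Cal C^\ell$, and $h=pf+qg$. This relation is taken from \cite[Section 7]{Le1}, where the idea is credited to \cite{FR2}. For a holomorphic function $\alpha$, put
\[
A_\alpha=\begin{pmatrix}0&0&\alpha h\\0&0&f\\0&0&g\end{pmatrix},\qquad
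C_\alpha=\begin{pmatrix}1&\alpha p&\alpha q\\0&1&0\\0&0&1\end{pmatrix}.
\]
Then $A_\alpha C_\alpha=C_\alpha A_0$. So $A_1$ and $A_u$ are globally $\Cal C^\ell$ similar. They are also locally holomorphically similar. Where $u\ne0$, conjugate by $\mathrm{diag}(u,1,1)$. Near $u=0$ we have $g\ne0$, and we may replace $(p,q)$ by $(0,h/g)$.

Let $X$ be either the ball of radius $2$ or the non-normal Stein surface
\[
\Big\{\prod_{j=1}^{2\ell+5}(w-jz)=0\Big\}.
\]
Both contain the circle $\Gamma=\{z=0,\ |u|=1,\ v=\overline u\}$, and $\Gamma$ is contractible in both. In the second case, this is because it lies in the component $\{w=z\}\cong\C^2$.

Suppose that $af+bg+ch=0$ on $X$ near a point of $\Gamma$, with holomorphic $a,b,c$. Then $a,b,c$ vanish at this point. To see this, extend them locally to $\C^3$, fix $u$, and use $z,w$ as coordinates. The left side is zero or divisible by the above product, so it has no terms of degree less than $2\ell+5$. The monomials $f,g,h$ have degree at most $2\ell+4$, and none divides another. Comparing their coefficients proves the assertion.

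Now let $HA_1=A_uH$, with $H:X\to\GL(3,\C)$ holomorphic. Since $f\ne0$ on a dense set, the first two columns of this equation give $H_{31}=H_{32}=0$. So $H_{33}$ has no zeros, and after division we may assume $H_{33}=1$. The third column then gives
\[
(H_{11}-u)h+H_{12}f+H_{13}g=0,\qquad H_{21}h+(H_{22}-1)f+H_{23}g=0.
\]
By the preceding paragraph, $H=\mathrm{diag}(u,1,1)$ on $\Gamma$. Thus $\det H$ has winding number $1$ along $\Gamma$. This is impossible, since $\det H$ has no zeros on $X$ and $\Gamma$ is contractible in $X$.

This settles the surface and the ball. Lemma \ref{move} carries the example on the ball to every Stein space of dimension at least $3$. \qed
\end{leer}

\begin{thebibliography}{BMW}

\bibitem[BMW]{BMW} D. Bath, M. Musta\c t\u a, U. Walther, {\em Singularities of square-free polynomials}, arXiv:2412.11309.

\bibitem[Be]{Be} O. Benoist, {\em On the Artin vanishing theorem for Stein spaces}, arXiv:2410.04291.

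\bibitem[Fo]{Fo} O. Forster, {\em \"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. 84 (1964), 80--87.

\bibitem[FR1]{FR1} O. Forster, K. J. Ramspott, {\em Okasche Paare von Garben nicht-abelscher Gruppen}, Invent. Math. 1 (1966), 260--286.

\bibitem[FR2]{FR2} O. Forster, K. J. Ramspott, {\em Analytische Modulgarben und Endromisb\"undel}, Invent. Math. 2 (1966), 145--170.

\bibitem[Fc]{Fc} F. Forstneri\v c, {\em Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Ga]{Ga} P. Gabriel, {\em Finite representation type is open}, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem[Gi]{Gi} B. Giesecke, {\em Simpliziale Zerlegung abz\"ahlbarer analytischer R\"aume}, Math. Z. 83 (1964), 177--213.

\bibitem[Gd]{Gd} J. Giraud, {\em Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[Go]{Go} R. Godement, {\em Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

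\bibitem[Gr]{Gr} H. Grauert, {\em Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958), 263--273.

\bibitem[GR]{GR} H. Grauert, R. Remmert, {\em Coherent analytic sheaves}, Springer, 1984.

\bibitem[Gu]{Gu} R. M. Guralnick, {\em Similarity of holomorphic matrices}, Linear Algebra Appl. 99 (1988), 85--96.

\bibitem[LM]{LM} C. G. Latimer, C. C. MacDuffee, {\em A correspondence between classes of ideals and classes of matrices}, Ann. of Math. 34 (1933), 313--316.

\bibitem[Le1]{Le1} J. Leiterer, {\em On the similarity of holomorphic matrices}, arXiv:1703.09530.

\bibitem[Le2]{Le2} J. Leiterer, {\em Similarity of holomorphic matrices on 1-dimensional Stein spaces}, arXiv:1710.10969.

\bibitem[Mi]{Mi} E. Michael, {\em Continuous selections. I}, Ann. of Math. 63 (1956), 361--382.

\bibitem[Na]{Na} R. Narasimhan, {\em Imbedding of holomorphically complete complex spaces}, Amer. J. Math. 82 (1960), 917--934.

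\bibitem[Sc]{Sc} J. Sch\"urmann, {\em Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem[Wa]{Wa} R. B. Warfield, Jr., {\em The number of generators of a module over a fully bounded ring}, J. Algebra 66 (1980), 425--447.

\bibitem[Wh]{Wh} G. W. Whitehead, {\em Elements of homotopy theory}, Springer, 1978.

\end{thebibliography}

\end{document}
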